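\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}^+}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ka}{\kappa}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\la}{\lambda}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[A Giambelli formula for Macdonald polynomials]{A Giambelli formula and mixed raising operator expansions for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Giambelli's formula from Schur functions to the Macdonald functions $Q_\la(q,t)$. If $\la$ has $d$ diagonal boxes, then $Q_\la$ is obtained by applying an explicit series of raising operators to a $d\times d$ determinant whose entries are linear combinations of hook Macdonald functions. For $t=q$ the series equals $1$ and the classical formula is recovered. We also expand $Q_\la$ in products of at most $d$ hook functions, and show that $d$ cannot be lowered. Both results follow from a raising operator formula attached to an arbitrary decomposition of $\la$ into rows and columns. Its extreme cases are analogues of the two Jacobi--Trudi formulae, and its smallest mixed case is the known formula for a single hook.
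\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
A Young diagram can be cut into rows, into columns, or into principal hooks, and each of these decompositions gives a determinantal formula for the Schur function $s_\la$. The first two are the Jacobi--Trudi formulae. The third is Giambelli's formula \cite{Gia03},
\begin{equation}\label{Giambelli}
s_\la=\det\big(s_{(\alpha_i|\beta_j)}\big)_{i,j=1}^d,
\end{equation}
where $\la=(\alpha_1,\ldots,\alpha_d|\beta_1,\ldots,\beta_d)$ in Frobenius notation. Its size is the rank $d$ of $\la$, however long the rows and columns may be. It is a basic tool in the study of random partitions \cite{BOS06}, and it persists for many generalisations of the Schur functions \cite{Mac92,SV14}.

For the Macdonald functions $P_\la(q,t)$ and their duals $Q_\la(q,t)$ \cite{Mac95}, the analogues of the Jacobi--Trudi formulae were found by Lassalle and Schlosser \cite{LS06}, following work of Kerov \cite{Ker92} on hooks and of Jing and J\'ozefiak \cite{JJ92} on two rows. They expand $Q_\la$ in products of $\ell(\la)$ one-row functions $g_k$, or of $\la_1$ elementary symmetric functions $e_k$. A raising operator version was proposed by Shiraishi \cite{Shi05}, and the series that occurs in it was studied in depth by Noumi and Shiraishi \cite{NS12}. The determinants of Lapointe, Lascoux and Morse \cite{LLM98} are of a different nature, their rows and columns being indexed by partitions.

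To our knowledge, no analogue of \eqref{Giambelli} has been available for $d\geq 2$, and there is a simple obstruction to a literal one. Under the specialisation $p_r\mapsto(1-u^r)/(1-t^r)$, the function $Q_\la$ becomes a multiple of $\prod_{(r,c)\in\la}(t^{r-1}-q^{c-1}u)$ \cite[VI.6]{Mac95}. For independent $q$ and $t$ this has a simple zero at $u=1$, whereas a product of two symmetric functions of positive degree has at least a double zero. So $Q_\la$ is never a linear combination of products of two or more hooks, and correction terms are unavoidable.

In this paper we determine such corrections. We prove that
\begin{equation}\label{main}
Q_\la=\Big(\prod_{(r,c)\in\la,\ r>d}b_\la(r,c)\Big)\sum_{\gamma}(-t)^{\gamma_{d+1}+\cdots+\gamma_{2d}}\,\Psi_\gamma\det\big(D_{(\alpha_i+\gamma_i|\beta_j+\gamma_{d+j})}\big)_{i,j=1}^d,
\end{equation}
see Theorem \ref{Thm:det}. Here $b_\la(r,c)$ is Macdonald's ratio of hook factors, the entries
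\begin{equation}\label{D}
D_{(\alpha|\beta)}=\sum_{k\geq0}(-1)^kg_{\alpha+1+k}\,e_{\beta-k}
\end{equation}
are explicit linear combinations of hook Macdonald functions, and the sum is finite. The $\Psi_\gamma$ are the Taylor coefficients of an explicit product times a basic hypergeometric series whose terms are products. At $t=q$ only the term $\gamma=0$ survives, and \eqref{main} becomes \eqref{Giambelli}. Theorem \ref{Thm:hooks} is a companion formula, which expands $Q_\la$ in products of at most $d$ hook functions.

Both formulae come from Theorem \ref{Thm:main}. Suppose that
\begin{equation}\label{adapted}
\la_{n+1}\leq m\leq\la_n,
\end{equation}
so that $\la$ can be exhausted by removing $n$ rows and $m$ columns, in any order. For each order, the theorem expands $Q_\la$ in products of $n$ functions $g_k$ and $m$ functions $e_k$. Such expansions were known for $n=0$, for $m=0$ and for $n=m=1$. In the Jack limit, mixed expansions were constructed by Halln\"as and Langmann \cite{HL10}, with coefficients obtained by iterating a recursion rather than in product form.

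The proof constructs a linear functional that isolates a single super-Macdonald polynomial of Sergeev and Veselov \cite{SV09}, and applies it to the Cauchy identity. Several of its ingredients have precedents. The use of an adjoint eigenvalue equation to invert a triangular matrix is Krattenthaler's operator method \cite{Kra88}, on which \cite{LS06} is also based. Combining kernel functions with series solutions is the method of \cite{Lan01,HL10}. The passage from a tableau sum to a series with generic spectral parameters is used in \cite{NS12} for $m=0$. Finally, Atai, Halln\"as and Langmann \cite{AHL19,AHL21} paired super-Jack and super-Macdonald polynomials on tori of different radii and computed the pairing from the extreme terms as the radii separate; \eqref{adapted} is their condition for a non-zero norm. We use this technique in a formal setting, with all variables separated from each other.

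Section \ref{sec2} fixes notation and collects what we need about Macdonald and super-Macdonald polynomials. The general raising operator formula is stated and proved in Section \ref{sec3}. In Section \ref{sec4} we deduce the Giambelli formulae, and Section \ref{sec5} contains some closing remarks.

\section{Macdonald and super-Macdonald polynomials}\label{sec2}
Throughout, $q$ and $t$ are indeterminates and $\Lambda$ is the algebra of symmetric functions over $\K=\mathbb{Q}(q,t)$. The only external results we use are from \cite{Mac95}. We write $(x;q)_k=(1-x)(1-qx)\cdots(1-q^{k-1}x)$.

\subsection{Macdonald functions}
The box in row $r$ and column $c$ of a diagram is denoted $(r,c)$. If $\square\in\la$ has arm length $a$ and leg length $l$, we put
\begin{equation}\label{bh}
b_\la(\square)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}=h(q^{a+1}t^l),\qquad h(v):=\frac{1-tv/q}{1-v},
\end{equation}
and we put $b_\la(\square)=1$ if $\square\notin\la$. Then $Q_\la=P_\la\prod_{\square}b_\la(\square)$. We have $g_k=Q_{(k)}$ and $e_k=P_{(1^k)}$, and both are taken to be zero for $k<0$. From \cite[VI.4--5]{Mac95} we recall the Cauchy identity
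\begin{equation}\label{Cauchy0}
\sum_\mu Q_\mu\otimes P_\mu=\exp\Big(\sum_{r\geq1}\frac{1-t^r}{1-q^r}\,\frac{p_r\otimes p_r}{r}\Big)
\end{equation}
and the symmetries
\begin{equation}\label{sym}
P_\la(q^{-1},t^{-1})=P_\la(q,t),\qquad \omega_{q,t}P_\la(q,t)=Q_{\la'}(t,q),
\end{equation}
where $\omega_{q,t}p_r=(-1)^{r-1}\frac{1-q^r}{1-t^r}p_r$.

\subsection{Rows, columns and super-Macdonald polynomials}
Fix a word
$$
\ka=(\ka_1,\ldots,\ka_N)\in\{q,t^{-1}\}^N.
$$
We call $i$ a \emph{row index} if $\ka_i=q$ and a \emph{column index} if $\ka_i=t^{-1}$, and we write $\kb_i$ for the other letter, so that $\ka_i\kb_i=q/t$. Let $n_i$ and $m_i$ be the numbers of row and column indices among $1,\ldots,i$, and set
$$
n=n_N,\qquad m=m_N,\qquad \omega_i=\kb_1\cdots\kb_i=q^{m_i}t^{-n_i}.
$$
To each index we attach a ray of boxes:
$$
S_i=\{(n_i,c):c>m_i\}\ \ \text{if }\ka_i=q,\qquad S_i=\{(r,m_i):r>n_i\}\ \ \text{if }\ka_i=t^{-1}.
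$$
The rays are disjoint, and $S_1\cup\cdots\cup S_i$ is the union of the first $n_i$ rows and the first $m_i$ columns. Let $H_{n,m}=\{\la:\la_{n+1}\leq m\}$ be the set of partitions covered by the $N$ rays. For $\la\in H_{n,m}$, we define
$$
a_i(\la)=|\la\cap S_i|,\qquad s_i(\la)=\omega_{i-1}\ka_i^{a_i(\la)}.
$$
We say that $\la$ is \emph{adapted} to $\ka$ if \eqref{adapted} holds, with $\la_0=\infty$. In that case
\begin{equation}\label{si}
s_i(\la)=q^{\la_r}t^{1-r}\ \ (\ka_i=q,\ r=n_i),\qquad s_i(\la)=q^{c-1}t^{-\la'_c}\ \ (\ka_i=t^{-1},\ c=m_i).
\end{equation}

The super-Macdonald polynomials \cite{SV09} are, up to a rescaling of the variables, the images $SP_\la=\varphi(P_\la)$ under the homomorphism
$$
\varphi:\Lambda\to\K[z_1,\ldots,z_N],\qquad \varphi(p_r)=\sum_{i=1}^N\frac{1-\kb_i^{\,r}}{1-t^{-r}}\,z_i^r.
$$
A row index contributes $z_i^r$ to this sum, and a column index contributes $-\frac{1-q^r}{1-t^r}(tz_i)^r$. Hence, applying $\varphi$ to the second factor in \eqref{Cauchy0}, we get
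\begin{equation}\label{Cauchy}
\sum_\mu Q_\mu\,SP_\mu(z)=\sum_{k\in\Z^N}f_k\,z^k,\qquad f_k:=\prod_{\ka_i=q}g_{k_i}\prod_{\ka_i=t^{-1}}(-t)^{k_i}e_{k_i}.
\end{equation}

The formulae for skew Macdonald functions in one variable, together with their duality \cite[VI.6--7]{Mac95}, give the branching rule
\begin{equation}\label{branch}
SP_\nu(z_1,\ldots,z_N)=\sum_\mu\pi_{\nu/\mu}\,z_N^{|\nu|-|\mu|}\,SP_\mu(z_1,\ldots,z_{N-1}).
\end{equation}
Here $\nu/\mu$ runs over horizontal strips if $\ka_N=q$, and over vertical strips if $\ka_N=t^{-1}$. With $R$ and $C$ the unions of the rows and of the columns that meet $\nu/\mu$, the coefficient is, respectively,
\begin{equation}\label{pi}
\pi_{\nu/\mu}=\prod_{\square\in R\setminus C}\frac{b_\mu(\square)}{b_\nu(\square)}\qquad\text{or}\qquad \pi_{\nu/\mu}=(-t)^{|\nu|-|\mu|}\prod_{\square\in R}\frac{b_\mu(\square)}{b_\nu(\square)}.
\end{equation}

Let $\cQ$ be the set of $\gamma\in\Z^N$ with non-negative partial sums and total sum zero. The $z^{-\gamma}$ with $\gamma\in\cQ$ are the monomials in $z_2/z_1,\ldots,z_N/z_{N-1}$, and we refer to the degree in these ratios as the \emph{order}.

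\begin{lemma}\label{Lemma:lead}
We have $SP_\nu=0$ unless $\nu\in H_{n,m}$, and if $z^k$ occurs in $SP_\nu$ then $a(\nu)-k\in\cQ$. If $\nu$ is adapted to $\ka$, the coefficient of $z^{a(\nu)}$ is
\begin{equation}\label{L}
L_\nu=\prod_{\ka_i=t^{-1}}\ \prod_{\square\in\nu\cap S_i}\frac{-t}{b_\nu(\square)}.
\end{equation}
\end{lemma}

\begin{proof}
Iterating \eqref{branch} writes $SP_\nu$ as a sum over chains $\emptyset=\mu^0\subseteq\cdots\subseteq\mu^N=\nu$ of strips. By induction, $\mu^i\subseteq\nu\cap(S_1\cup\cdots\cup S_i)$. This proves the first two claims and shows that only the chain with equality throughout contributes to $z^{a(\nu)}$.

Now let $\nu$ be adapted and $\mu=\nu\setminus S_N$, which is adapted to $(\ka_1,\ldots,\ka_{N-1})$. We need $L_\nu/L_\mu=\pi_{\nu/\mu}$. Note that $b_\mu=b_\nu$ outside $R\cup C$. The boxes of $\nu\cap(R\cup C)$ that lie in column rays are those in $R\setminus C$ if $\ka_N=q$, and those in $R$ if $\ka_N=t^{-1}$. The claim thus follows from \eqref{pi}.
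\end{proof}

\subsection{Deformed Macdonald--Ruijsenaars operators}
Let $T_i$ be the shift $z_i\mapsto\ka_iz_i$, and put
\begin{align*}
\cD&=\sum_{i=1}^N(1-\kb_i)\prod_{j\neq i}\frac{z_i-\kb_jz_j}{z_i-z_j}\,T_i,\\
\cD^-&=\sum_{i=1}^N(1-\kb_i^{-1})\prod_{j\neq i}\frac{\kb_iz_i-z_j}{\kb_iz_i-\kb_jz_j}\,T_i^{-1}.
\end{align*}
The next lemma is a form of a result of \cite{SV09}. To fix our normalisations, we derive it from the vertex operator form of Macdonald's operator \cite{AMOS95}. Set
$$
\chi_\mu=1-(1-q)(1-t^{-1})\sum_{(r,c)\in\mu}q^{c-1}t^{1-r},
$$
and note that $\chi_\mu$ determines $\mu$. Summing over one ray at a time, we find
\begin{equation}\label{chi}
\chi_\mu-\omega_N=\sum_{i=1}^N(1-\kb_i)s_i(\mu),\qquad\mu\in H_{n,m}.
\end{equation}

\begin{lemma}\label{Lemma:eigen}
For $\mu\in H_{n,m}$, we have
$$
\cD\,SP_\mu=(\chi_\mu-\omega_N)SP_\mu,\qquad \cD^-SP_\mu=\sum_{i=1}^N(1-\kb_i^{-1})s_i(\mu)^{-1}SP_\mu.
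$$
\end{lemma}

\begin{proof}
For $f\in\Lambda$, let $f_u$ be the result of the substitution $p_r\mapsto p_r+(q^r-1)u^{-r}$, and let $\eta f$ be the constant term in $u$ of $\exp\big(\sum_r(1-t^{-r})p_ru^r/r\big)f_u$. The image of the exponential under $\varphi$ is
$$
\prod_{j=1}^N\frac{1-\kb_jz_ju}{1-z_ju}=\omega_N+\sum_{i=1}^N\frac{1-\kb_i}{1-z_iu}\prod_{j\neq i}\frac{z_i-\kb_jz_j}{z_i-z_j}.
$$
The constant term of $\varphi(f_u)/(1-z_iu)$ is the value of $\varphi(f_u)$ at $u=1/z_i$. This value is $T_i\varphi(f)$, because $T_i\varphi(p_r)-\varphi(p_r)=(q^r-1)z_i^r$. Hence $\varphi\circ\eta=(\omega_N+\cD)\circ\varphi$.

For the word $(q,\ldots,q)$, the operator $\cD$ is $(1-t^{-1})t^{1-N}$ times Macdonald's first operator, whose eigenvalue on $P_\mu$ is $\sum_iq^{\mu_i}t^{N-i}$. Taking $N$ large and using \eqref{chi}, we get $\eta P_\mu=\chi_\mu P_\mu$. This gives the first equation for every word. By \eqref{sym}, $SP_\mu$ is unchanged when $q$ and $t$ are inverted and $z_i$ is replaced by $t\kb_iz_i$. This substitution turns the first equation into the second.
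\end{proof}

\section{The raising operator formula}\label{sec3}
We work in the ring
$$
\cR=\K[[z_2/z_1,\ldots,z_N/z_{N-1}]][z_1^{\pm1},\ldots,z_N^{\pm1}],
$$
and all rational functions of $z$ are expanded in $\cR$. The constant term $\CT:\cR\to\K$ is invariant under each $T_i$. Our formula involves the following two series.

\begin{definition}\label{Def:F}
For $2\leq k\leq N$, $\theta\in\Z_{\geq0}^{k-1}$ and indeterminates $s_1,\ldots,s_k$, let
\begin{equation}\label{K}
K_k(\theta;s)=\prod_{i=1}^{k-1}\prod_{r=1}^{\theta_i}\Bigg(\frac{\ka_i(\kb_k-\ka_i^{r-1})}{1-\ka_i^r}\cdot\frac{\prod_{i<j\leq k}h(\ka_i^rs_j/s_i)}{\prod_{i<j<k}h(\ka_i^r\kb_j\ka_k^{-\theta_j}s_j/s_i)}\Bigg),
\end{equation}
with $h$ as in \eqref{bh}. Summing over all arrays $(\theta_{ij})_{1\leq i<j\leq N}$ of non-negative integers, we set
\begin{equation}\label{F}
F(z;s)=\sum_{(\theta_{ij})}\ \prod_{k=2}^NK_k\big(\theta_{1k},\ldots,\theta_{k-1,k};s^{(k)}\big)\prod_{i<j}(z_j/z_i)^{\theta_{ij}},
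\end{equation}
where $s^{(k)}_i=\ka_i^{-(\theta_{i,k+1}+\cdots+\theta_{iN})}s_i$. Furthermore, we set $\Gamma(z)=\prod_{i<j}\Gamma_{ij}(z_j/z_i)$ with
\begin{equation}\label{Gamma}
\Gamma_{ij}(x)=\exp\Big(\sum_{r\geq1}\frac{(1-\kb_j^{\,r})(\ka_i^r+\kb_i^{-r})}{1-\ka_i^r}\,\frac{x^r}{r}\Big).
\end{equation}
\end{definition}

If $\ka_i\neq\ka_k$, the factor with $r=2$ in \eqref{K} vanishes. So in \eqref{F} we have $\theta_{ij}\in\{0,1\}$ whenever $\ka_i\neq\ka_j$. The factors of $\Gamma$ are
\begin{equation}\label{Gamma2}
\Gamma_{ij}(x)=\begin{cases}(1-x)\,(qx/t;q)_\infty/(tx;q)_\infty,&\ka_i=\ka_j=q,\\ (1-x)\,(tx/q;t)_\infty/(qx;t)_\infty,&\ka_i=\ka_j=t^{-1},\\ (1-\ka_ix)^{-1}(1-x/\kb_i)^{-1},&\ka_i\neq\ka_j,\end{cases}
\end{equation}
where the infinite products are expanded by the $q$-binomial theorem.

We first identify $F$ with a super-Macdonald polynomial whose long rows and columns are far apart. Call an adapted partition $\nu$ \emph{$M$-separated} if, in each of the sequences $(\nu_1,\ldots,\nu_n,m)$ and $(\nu'_1,\ldots,\nu'_m,n)$, consecutive terms differ by at least $M$.

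\begin{proposition}\label{Prop:generic}
For each $p\geq0$ there is an $M$ such that, for all $M$-separated $\nu$, the terms of order at most $p$ in $z^{-a(\nu)}SP_\nu/L_\nu$ and in $F(z;s(\nu))$ coincide.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. By \eqref{sym}, $SP_\nu(z;q,t)$ is a scalar multiple of $SP_{\nu'}(z;t^{-1},q^{-1})$, where the latter is formed with the same word, so that row and column indices are interchanged. The data $a(\nu)$, $s(\nu)$ and $F$ are the same for both. We may therefore assume that $\ka_N=q$.

Write $s=s(\nu)$. A partition $\mu$ that contributes to \eqref{branch} lies in $H_{n-1,m}$. It is thus obtained from $\nu$ by removing all of $\nu\cap S_N$ and some number $\theta_i$ of boxes from the end of $\nu\cap S_i$ for each $i<N$, with $\theta_i\leq1$ for column indices. By Lemma \ref{Lemma:lead}, only the $\theta$ with $|\theta|\leq p$ affect the terms of order at most $p$. For large $M$, every such $\theta$ does define a horizontal strip. The corresponding $\mu$ is $(M-p)$-separated for the word $(\ka_1,\ldots,\ka_{N-1})$, and $s_i(\mu)=\ka_i^{-\theta_i}s_i$. Comparing with \eqref{F}, we see that it suffices to prove
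\begin{equation}\label{goal}
\pi_{\nu/\mu}L_\mu/L_\nu=K_N(\theta;s).
\end{equation}

Since $b_\mu=b_\nu$ outside $R\cup C$, the formulae \eqref{pi} and \eqref{L} show that the left-hand side of \eqref{goal} equals $\prod_{i<N}E_i$, where $E_i=1$ if $\theta_i=0$ and otherwise
$$
E_i=\prod_{\square\in(\nu\cap S_i)\setminus C}\frac{b_\mu(\square)}{b_\nu(\square)}\quad(\ka_i=q),\qquad E_i=-\frac1t\prod_{\square\in\nu\cap S_i}\frac{b_\nu(\square)}{b_\mu(\square)}\quad(\ka_i=t^{-1}).
$$
(The ray $S_N$ does not contribute, since $\nu\cap S_N\subseteq C$.)

To compute these products, we write $h[X]=\prod_vh(v)^{c_v}$ for a Laurent polynomial $X=\sum_vc_vv$ in $q,t$ with integer coefficients that does not contain the monomials $1$ and $q/t$. For large $M$, all arguments below are of this kind. For any partition $\la$, put $\xi_r=q^{\la_r}t^{1-r}$ and $\zeta_c=q^{c-1}t^{-\la'_c}$. Since $h(v)h(q/tv)=t/q$, we have
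\begin{equation}\label{bforms}
b_\la(r,c)=h\big(\xi_r/(t\zeta_c)\big)=\frac{t/q}{h(q\zeta_c/\xi_r)},\qquad(r,c)\in\la.
\end{equation}

The columns of $\nu$ that have length $r$ and do not meet $\nu/\mu$ are those with $\nu_{r+1}<c\leq\mu_r$. The sum of their $\zeta_c$ is $w_r/(1-q)$, where
$$
w_r=t^{-r}(q^{\nu_{r+1}}-q^{\mu_r}).
$$
If $r<n$ and $j,j'$ are the indices of the rows $r,r+1$, then $w_r=s_{j'}-t^{-1}q^{-\theta_j}s_j$ by \eqref{si}. If $r\geq n$, then $w_r=0$, unless $r$ is the length of a column whose index $j$ has $\theta_j=0$, in which case $w_r=(1-q)s_j$. With $\nu'_0=\infty$, it follows that
\begin{equation}\label{W}
W_i:=q^{\nu_{n_i+1}}t^{-n_i}+\sum_{n_i<r<\nu'_{m_i}}w_r=\sum_{i<j\leq N}s_j-\sum_{i<j<N}\kb_jq^{-\theta_j}s_j.
\end{equation}
We also put $U_i=\sum_{r=1}^{\theta_i}\ka_i^r/s_i$.

Suppose that $i$ is a row index, and let $Z$ be the sum of $\zeta_c$ over the columns of the boxes in $(\nu\cap S_i)\setminus C$. These are the columns outside $C$ whose length $r$ satisfies $n_i\leq r<\nu'_{m_i}$, so that
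$$
(1-q)Z=W_i-t^{-1}q^{-\theta_i}s_i.
$$
In passing from $\nu$ to $\mu$, these $\zeta_c$ are unchanged, while $\xi_{n_i}$ changes from $s_i$ to $q^{-\theta_i}s_i$. The second form in \eqref{bforms} now gives
$$
E_i=h\big[qZ(1-q^{\theta_i})/s_i\big]=h\big[(1-q)ZU_i\big]=h[W_iU_i]\prod_{r=1}^{\theta_i}\frac{1}{h(q^{r-\theta_i}/t)},
$$
and the last product equals $\prod_{r=1}^{\theta_i}q(t^{-1}-q^{r-1})/(1-q^r)$.

Suppose that $i$ is a column index with $\theta_i=1$, and let $c=m_i$. Then $\zeta_c$ changes from $s_i$ to $ts_i$, and $U_i=1/(ts_i)$. The first form in \eqref{bforms} gives
$$
E_i=-\frac1t\,h\Bigg[U_i\Bigg(\sum_{r=n_i+1}^{\nu'_c}q^{\nu_r}t^{1-r}-\sum_{r=n_i+1}^{\nu'_c-1}q^{\mu_r}t^{-r}\Bigg)\Bigg]=-\frac1t\,h[W_iU_i].
$$

In both cases, the right-hand side of \eqref{W} shows that $E_i$ is the $i$th factor of $K_N(\theta;s)$. This proves \eqref{goal}.
\end{proof}

The coefficients of $\cD$ and $\cD^-$ contain the products $\omega_{i-1}A_i$ and $\omega_{i-1}^{-1}B_i$, respectively, where
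\begin{align*}
A_i&=\prod_{j<i}\frac{1-z_i/(\kb_jz_j)}{1-z_i/z_j}\prod_{j>i}\frac{1-\kb_jz_j/z_i}{1-z_j/z_i},\\
B_i&=\prod_{j<i}\frac{1-\kb_iz_i/z_j}{1-\kb_iz_i/(\kb_jz_j)}\prod_{j>i}\frac{1-z_j/(\kb_iz_i)}{1-\kb_jz_j/(\kb_iz_i)}
\end{align*}
are power series with constant term $1$.

\begin{corollary}\label{Cor:diff}
For indeterminate $s$, we have
\begin{equation}\label{Feq}
\sum_{i=1}^N(1-\kb_i^{-1})s_i^{-1}\big(B_iT_i^{-1}-1\big)F(z;s)=0.
\end{equation}
\end{corollary}

\begin{proof}
Each coefficient of the left-hand side is a rational function of $s$. By Lemma \ref{Lemma:eigen} and Proposition \ref{Prop:generic}, it vanishes at $s(\nu)$ for all $M$-separated $\nu$, once $M$ is large enough. The corresponding vectors $a(\nu)$ fill arbitrarily large boxes in $\Z^N$, so these points are Zariski dense.
\end{proof}

From now on, $\la$ is adapted to $\ka$. We shall evaluate $F$ not at $s(\la)$ but at the point $\sigma(\la)$ given by $\sigma_i(\la)=1/(\kb_is_i(\la))$, that is,
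\begin{equation}\label{sigma}
\sigma_i(\la)=q^{-\la_r}t^{r}\ \ (\ka_i=q,\ r=n_i),\qquad\sigma_i(\la)=q^{-c}t^{\la'_c}\ \ (\ka_i=t^{-1},\ c=m_i).
\end{equation}

\begin{lemma}\label{Lemma:reg}
No denominator in \eqref{F} vanishes at $s=\sigma(\la)$.
\end{lemma}

\begin{proof}
At this point $s_i^{(k)}=\omega_i^{-1}\ka_i^{-\tilde a_i}$ with $\tilde a_i\geq a_i(\la)$. The denominators that depend on $s$ are $1-v$ and $1-v'$, where
$$
v=\frac{\ka_i^{\tilde a_i+r}\ka_j^{-\tilde a_j}}{\kb_{i+1}\cdots\kb_j},\qquad v'=\ka_j^{-1}\ka_k^{-\theta_{jk}}v,\qquad i<j,\quad r\geq1.
$$
We view $v$ and $v'$ as monomials in the independent variables $\ka_i$ and $\kb_i$. If $\ka_j=\ka_i$, then $\kb_i$ has a negative exponent in both. If $\ka_j=\kb_i$, then $\kb_i$ has a negative exponent in $v'$. Moreover, since $\la$ is adapted, $a_i(\la)$ is at least the number of indices $l>i$ with $\ka_l\neq\ka_i$. Hence $\ka_i$ has exponent at least $r$ in $v$.
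\end{proof}

The series $\Gamma$ converts \eqref{Feq} into the equation adjoint to $\cD$.

\begin{lemma}\label{Lemma:gauge}
We have $T_i^{-1}(A_i\Gamma)=B_i\Gamma$ for $i=1,\ldots,N$.
\end{lemma}

\begin{proof}
Both sides factorise over pairs of indices. For a pair $i<j$ and $x=z_j/z_i$, the two identities needed are
\begin{align*}
\frac{\Gamma_{ij}(\ka_ix)}{\Gamma_{ij}(x)}&=\frac{1-\ka_ix}{1-\ka_i\kb_jx}\cdot\frac{1-x/\kb_i}{1-\kb_jx/\kb_i},\\
\frac{\Gamma_{ij}(x/\ka_j)}{\Gamma_{ij}(x)}&=\frac{1-x/\ka_j}{1-x/(\ka_j\kb_i)}\cdot\frac{1-\kb_jx}{1-\kb_jx/\kb_i}.
\end{align*}
The first is immediate from \eqref{Gamma}. The second follows in the same way from the relations $(1-\kb_j^{\,r})/(1-\ka_i^r)=(1-\kb_i^{\,r})/(1-\ka_j^r)$ and $\ka_i/\ka_j=\kb_j/\kb_i$.
\end{proof}

We can now state the main result of this section. Recall $f_k$ \eqref{Cauchy} and $L_\la$ \eqref{L}.

\begin{theorem}\label{Thm:main}
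Let $\la$ be adapted to $\ka$, let $a=a(\la)$, and put
\begin{equation}\label{Phi}
\Phi(z)=\Gamma(z)F(z;\sigma(\la))=\sum_{\gamma\in\cQ}\Phi_\gamma\,z^{-\gamma}.
\end{equation}
Then
\begin{equation}\label{dual}
\CT\big(z^{-a}\,\Phi\,SP_\mu\big)=\delta_{\la\mu}L_\la
\end{equation}
for all partitions $\mu$, and
\begin{equation}\label{raising}
Q_\la=L_\la^{-1}\sum_{\gamma\in\cQ}\Phi_\gamma\,f_{a+\gamma},
\end{equation}
where only finitely many terms are non-zero.
\end{theorem}

In other words, $L_\la Q_\la$ is obtained by applying $\Phi$ to $f_a$, with $z_j/z_i$ acting as the raising operator that increases the $i$th subscript and decreases the $j$th by one.

\begin{proof}
Write $s_i=s_i(\la)$. By Lemma \ref{Lemma:reg}, we may evaluate \eqref{Feq} at $\sigma(\la)$, where the coefficient of the $i$th term becomes $-(1-\kb_i)s_i$. Multiplying by $\Gamma$ and using Lemma \ref{Lemma:gauge}, we obtain
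\begin{equation}\label{adj}
\sum_{i=1}^N(1-\kb_i)s_i\big(T_i^{-1}(A_i\Phi)-\Phi\big)=0.
\end{equation}
For $f\in\cR$, let $\ell(f)=\CT(z^{-a}\Phi f)$. The invariance of $\CT$ under $T_i$ gives
\begin{align*}
\ell(\cD f)&=\sum_i(1-\kb_i)\omega_{i-1}\CT\big(z^{-a}\Phi A_i\,T_if\big)\\
&=\sum_i(1-\kb_i)s_i\CT\big(z^{-a}\,T_i^{-1}(A_i\Phi)\,f\big)=(\chi_\la-\omega_N)\ell(f),
\end{align*}
where the last step uses \eqref{adj} and \eqref{chi}. By Lemma \ref{Lemma:eigen}, we get $(\chi_\mu-\chi_\la)\ell(SP_\mu)=0$, so that $\ell(SP_\mu)=0$ for $\mu\neq\la$. Both $\Phi$ and $z^{-a}SP_\la$ are power series in the ratios $z_{i+1}/z_i$, with constant terms $1$ and $L_\la$. Hence $\ell(SP_\la)=L_\la$, which proves \eqref{dual}.

Applying $\ell$ to the part of \eqref{Cauchy} of degree $|\la|$ gives \eqref{raising}. The sum is finite because $f_k=0$ unless all $k_i\geq0$.
\end{proof}

\begin{remark}
For $\ka=(q,\ldots,q)$, the series $F$ is the series $p_N(z;s|q,t)$ of \cite{NS12}. The symmetry $t\leftrightarrow q/t$ proved there gives
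$$
\Phi=\prod_{i<j}(1-z_j/z_i)\,p_N(z;\sigma(\la)|q,q/t),
$$
which is a raising operator series of the form considered in \cite{Shi05}.
\end{remark}

The Schur case requires an argument, since one cannot simply replace $h$ by $1$: some of its arguments may become $1$ at $t=q$.

\begin{proposition}\label{Prop:Schur}
The coefficients $\Phi_\gamma$ are regular at $t=q$, and
\begin{equation}\label{Phi0}
\Phi\big|_{t=q}=\prod_{i<j,\ \ka_i=\ka_j}(1-z_j/z_i)\prod_{i<j,\ \ka_i\neq\ka_j}(1-\ka_iz_j/z_i)^{-1},
\end{equation}
where the types of the indices are those of the original word.
\end{proposition}

\begin{proof}
Equation \eqref{adj} expresses $\Delta_\gamma\Phi_\gamma$, with $\Delta_\gamma=\sum_i(1-\kb_i)s_i(\ka_i^{\gamma_i}-1)$, as a linear combination of coefficients of lower order over $\Z[q^{\pm1},t^{\pm1}]$. We claim that $\Delta_\gamma$ is non-zero at $t=q$ for all non-zero $\gamma\in\cQ$.

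Put $u_i=\la_r-r+1$ for the index of row $r$, and $v_i=c-\la'_c$ for the index of column $c$. By \eqref{si},
$$
\frac{\Delta_\gamma|_{t=q}}{1-q^{-1}}=\sum_{\text{rows}}\big(q^{u_i+\gamma_i}-q^{u_i}\big)-\sum_{\text{columns}}\big(q^{v_i-\gamma_i}-q^{v_i}\big).
$$
The $u_i$ are strictly decreasing, the $v_i$ are strictly increasing, and $u_i>m-n\geq v_j$ since $\la$ is adapted. If the right-hand side vanishes, the $u_i+\gamma_i$ are therefore a permutation of the $u_i$, and the $v_i-\gamma_i$ are a permutation of the $v_i$. The first non-zero entry of $\gamma$ is then negative, which is impossible in $\cQ$.

It follows that the $\Phi_\gamma$ are regular at $t=q$, and that \eqref{adj} at $t=q$ has only one solution with constant term $1$. Let $\Phi^0$ be the right-hand side of \eqref{Phi0}. Using $\kb_i=1/\ka_i$, one checks pair by pair that $T_i^{-1}(A_i\Phi^0)=\Phi^0$ for every $i$. So $\Phi^0$ is this solution.
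\end{proof}

\section{Giambelli formulae}\label{sec4}
Let $\la=(\alpha_1,\ldots,\alpha_d|\beta_1,\ldots,\beta_d)$, where $\alpha_i=\la_i-i$ and $\beta_i=\la'_i-i$. Since $\la_{d+1}\leq d\leq\la_d$, this partition is adapted to every word with $n=m=d$. We shall use two such words.

We begin with $d=1$. For $\ka=(q,t^{-1})$ and $\la=(a,1^b)$, we have $\sigma_2/\sigma_1=q^{a-1}t^b$. With $x=z_2/z_1$, this gives
$$
\Phi=\frac{1-q\,h(q^at^b)\,x}{(1-qx)(1-tx)}=\sum_{k\geq0}\frac{1-q^{a+k}t^{b-k}}{1-q^at^b}\,(tx)^k.
$$
Thus Theorem \ref{Thm:main} reduces to the known hook formula (cf.\ \cite{Ker92} and \cite[Section 10]{LS06})
\begin{equation}\label{hook}
\tQ_{(a-1|b)}:=\frac{(q;t)_b}{(t;t)_b}\,Q_{(a,1^b)}=\sum_{k=0}^b(-1)^k\frac{1-q^{a+k}t^{b-k}}{1-q^at^b}\,g_{a+k}e_{b-k}.
\end{equation}
We set $\tQ_{(\alpha|\beta)}=0$ if $\alpha=-1$ or $\beta=-1$. Then, for $a,b\geq0$ not both zero,
\begin{equation}\label{ge}
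g_ae_b=\tQ_{(a-1|b)}+\frac{1-q^{a+1}t^{b-1}}{1-q^at^b}\,\tQ_{(a|b-1)}.
\end{equation}
This follows from \eqref{hook} if $a\geq1$, and from $Q_{(1^b)}=e_b\,(t;t)_b/(q;t)_b$ if $a=0$.

We define $D_{(\alpha|\beta)}$ by \eqref{D} for all integers $\alpha$ and $\beta$. By \eqref{ge}, it is a constant or a linear combination of hook functions. For $\alpha,\beta\geq0$, we find
\begin{equation}\label{Dhook}
D_{(\alpha|\beta)}=\tQ_{(\alpha|\beta)}+(q-t)\sum_{k=1}^\beta\frac{(-1)^kq^{\alpha+k}t^{\beta-k}}{1-q^{\alpha+k}t^{\beta-k+1}}\,\tQ_{(\alpha+k|\beta-k)}.
\end{equation}

Taking all rows before all columns yields the determinantal formula.

\begin{theorem}\label{Thm:det}
Let $\la$ have rank $d$, and let $\ka=(q,\ldots,q,t^{-1},\ldots,t^{-1})$ with $d$ letters of each kind. Define $\Psi_\gamma$ by
\begin{multline*}
\sum_{\gamma\in\cQ}\Psi_\gamma z^{-\gamma}=F(z;\sigma(\la))\prod_{i,j=1}^d\frac{1}{1-qz_{d+j}/z_i}\\
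\times\prod_{1\leq i<j\leq d}\frac{(qz_j/tz_i;q)_\infty}{(tz_j/z_i;q)_\infty}\,\frac{(tz_{d+j}/qz_{d+i};t)_\infty}{(qz_{d+j}/z_{d+i};t)_\infty}.
\end{multline*}
Then $Q_\la$ is given by the finite sum \eqref{main}. Moreover, $\Psi_0=1$ and $\Psi_\gamma$ vanishes at $t=q$ for all $\gamma\neq0$, so that \eqref{main} specialises to \eqref{Giambelli}.
\end{theorem}

\begin{proof}
Put $x_i=z_i$ and $y_j=tz_{d+j}$, and let $\Psi$ be the series in the statement. By \eqref{Gamma2} and Cauchy's determinant, $\Phi=\Psi\,\mathcal{C}$ with
$$
\mathcal{C}=\frac{\prod_{i<j}(1-x_j/x_i)(1-y_j/y_i)}{\prod_{i,j}(1-y_j/x_i)}=(-1)^{\binom d2}\prod_{i=1}^dx_i^{\,i}y_i^{\,i-d}\,\det\Big(\frac1{x_i-y_j}\Big).
$$
The right-hand side of \eqref{Cauchy} is $\prod_iG(x_i)\prod_jE(y_j)$, where $G(x)=\sum_kg_kx^k$ and $E(y)=\sum_ke_k(-y)^k$. The coefficient of $x^\alpha y^\beta$ in $G(x)E(y)/(x-y)$, expanded in powers of $y/x$, is $(-1)^\beta D_{(\alpha|\beta)}$.

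We have $a=(\la_1,\ldots,\la_d,\la'_1-d,\ldots,\la'_d-d)$. Let $B=a_{d+1}+\cdots+a_{2d}$ be the number of boxes below row $d$, so that $\beta_1+\cdots+\beta_d=B+\binom d2$. It follows that the coefficient of $z^{a+\gamma}$ in $\mathcal{C}\sum_kf_kz^k$ is
$$
(-t)^{B+\gamma_{d+1}+\cdots+\gamma_{2d}}\det\big(D_{(\alpha_i+\gamma_i|\beta_j+\gamma_{d+j})}\big).
$$
This coefficient vanishes for all but finitely many $\gamma\in\cQ$, since the part of $\mathcal{C}\sum_kf_kz^k$ of degree $|\la|$ lies in $\cR$. Multiplying by $\Psi_\gamma$ and summing over $\gamma$ gives $L_\la Q_\la$, by Theorem \ref{Thm:main}. Formula \eqref{main} now follows from \eqref{L}.

At $t=q$, Proposition \ref{Prop:Schur} says that $\Phi=\mathcal{C}$, that is, $\Psi=1$. In addition, $b_\la(\square)=1$ and, by \eqref{Dhook}, $D_{(\alpha_i|\beta_j)}=s_{(\alpha_i|\beta_j)}$.
\end{proof}

If rows and columns alternate, the rays cut $\la$ into the arms and legs of its principal hooks. This gives a formula in terms of the hook functions themselves.

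\begin{theorem}\label{Thm:hooks}
Let $\la$ have rank $d$, and let $\Phi_\gamma$ be given by \eqref{Phi} for the word $\ka=(q,t^{-1},\ldots,q,t^{-1})$ of length $2d$. For $a,b\geq0$ not both zero, let $X_{a,b}$ be the two-term combination of hooks on the right-hand side of \eqref{ge}. Put $X_{0,0}=1$, and $X_{a,b}=0$ if $a<0$ or $b<0$. Then
\begin{equation}\label{hookexp}
Q_\la=\Big(\prod_{(r,c)\in\la,\ r>c}b_\la(r,c)\Big)\sum_{\gamma\in\cQ}\Phi_\gamma\prod_{i=1}^d(-t)^{\gamma_{2i}}X_{\alpha_i+1+\gamma_{2i-1},\,\beta_i+\gamma_{2i}}.
\end{equation}
In particular, $Q_\la$ is a linear combination of products of at most $d$ hook functions. It is not a linear combination of products of fewer than $d$ hook functions.
\end{theorem}

\begin{proof}
Here $a(\la)=(\alpha_1+1,\beta_1,\ldots,\alpha_d+1,\beta_d)$, and the column rays cover the boxes of $\la$ below the diagonal. So \eqref{hookexp} follows from \eqref{raising} and \eqref{ge}.

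By \eqref{hook}, a product of fewer than $d$ hooks is a linear combination of the $f_k$ belonging to a word with $n=m=d-1$. By \eqref{Cauchy} and Lemma \ref{Lemma:lead}, these lie in the span of the $Q_\mu$ with $\mu\in H_{d-1,d-1}$. Since $\la_d\geq d$, the partition $\la$ is not in this set.
\end{proof}

We end with a formula of Frobenius type, in which the number of variables depends only on the rank. Let $K_{\mu\la}(q,t)$ be the $(q,t)$-Kostka polynomials, and let $c'_\la=\prod_{\square\in\la}(1-q^{a+1}t^l)$, with $a$ and $l$ the arm and leg lengths of $\square$.

\begin{corollary}\label{Cor:Frob}
Let $\la$ be adapted to $\ka$. For any $f\in\Lambda$, the coefficient of $P_\la$ in $f$ is $L_\la^{-1}\CT\big(z^{-a(\la)}\Phi\,\varphi(f)\big)$. In particular,
$$
K_{\mu\la}(q,t)=c'_\la L_\la^{-1}\CT\big(z^{-a(\la)}\,\Phi\,\hat s_\mu\big),
$$
where $\hat s_\mu$ is the image of $s_\mu$ under $p_r\mapsto\sum_iz_i^r/(1-\ka_i^r)$.
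\end{corollary}

\begin{proof}
The first claim is \eqref{dual}. By definition \cite[VI.8]{Mac95}, $K_{\mu\la}(q,t)$ is the coefficient in $c'_\la Q_\la$ of the image of $s_\mu$ under $p_r\mapsto(1-t^r)p_r$. The dual basis for Macdonald's scalar product is obtained from the $s_\mu$ by $p_r\mapsto p_r/(1-q^r)$. It remains to note that $\varphi(p_r)/(1-q^r)=\sum_iz_i^r/(1-\ka_i^r)$.
\end{proof}

\section{Conclusions and outlook}\label{sec5}
Theorem \ref{Thm:main} places the row, column and hook expansions of Macdonald functions in a single family, indexed by the words to which $\la$ is adapted. The number of summation indices depends only on the length of the word. For $\la=(k,k,2^{k-2})$, for example, an expansion by rows or by columns uses products of $k$ factors, whereas \eqref{main} uses $2\times2$ determinants for all $k$.

Our formulae have Jack limits. Up to monomials, $L_\la$ and the terms of $F(z;\sigma(\la))$ are products of ratios $(1-q^at^b)/(1-q^{a'}t^{b'})$, with $(a',b')\neq(0,0)$ by Lemma \ref{Lemma:reg}. One may therefore put $t=q^\vartheta$ and let $q\to1$ term by term, for irrational $\vartheta$. The three factors in \eqref{Gamma2} then become $(1-x)^{2\vartheta}$, $(1-x)^{2/\vartheta}$ and $(1-x)^{-2}$.

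Two limitations should be noted. First, we have treated $q$ and $t$ as indeterminates and, among the specialisations at which individual terms may be singular, have analysed only $t=q$. In particular, we do not know a simple form of \eqref{main} in the Hall--Littlewood limit $q\to0$. Second, products of hooks are linearly dependent, and the terms of \eqref{hookexp} are not straightened to products of the principal hooks of a partition. It would be interesting to find closed formulae for the straightened coefficients.

\end{document}
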